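\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}[1]{\medskip\noindent{\sc #1}}
\newcommand{\fin}{\ $\diamond$\medskip}

\begin{document}

\title{Unilateral Contact of an Elastic Half-Space\\ with a Gaussian Rough Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\footnotesize {\bf Abstract.} Let $h(x)$, $x\in\R^d$, $d\ge2$, be a stationary Gaussian field, regarded as a rigid surface against which an elastic half-space is pressed with mean pressure $q$. We study the fraction $A$ of the surface that is in true contact. For every smooth isotropic field we prove that $A$ lies between two constant multiples of $q/(q+\sigma)$, where $\sigma$ is the root mean square slope. The constants depend on $d$ only. Thus the area--load law predicted by Bush, Gibson and Thomas and by Persson holds for the exact elastic problem up to constant factors, uniformly in the spectrum and the load. For surfaces of the fractional Brownian type of index $H$ we show that the contact set has dimension $d-1+H$.

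\medskip\noindent{\it AMS Subject Classification.} Primary 60G15, 74M15; secondary 60G60, 35R35.

\medskip\noindent{\it Key words and phrases:} unilateral small deviations, Signorini problem, rough contact, Cameron--Martin formula, log-concavity.

\medskip\noindent{\bf Abbreviated Title.} The Area--Load Law\par}

\section{Introduction}

Let $h(x)$, $x\in\R^d$, $d\ge2$, be a centered stationary Gaussian field with spectral measure $f$. An elastic half-space is pressed on the graph of $h$ with mean pressure $q>0$, without friction or adhesion. Its deformed boundary $u$ and the local pressure $p$ solve the Signorini problem
\begin{equation}\label{sig}
p=q+\Lambda u\ge0,\qquad u\ge h,\qquad p=0\ \text{ on }\{u>h\},
\end{equation}
where $\Lambda=(-\Delta)^{1/2}$. The physical case is $d=2$, and the unit of pressure is half of the contact modulus. In the theory of friction the basic quantity is the relative area of true contact,
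\begin{equation}\label{area}
A=P\{u(0)=h(0)\}.
\end{equation}
Amontons' law of friction is usually explained by saying that $A$ is proportional to $q$ at small loads. The problem is to derive this from (\ref{sig}) and to find how the coefficient depends on $f$.

Archard \cite{Ar} and Greenwood and Williamson \cite{GW} obtained near proportionality for systems of Hertzian asperities. For an isotropic Gaussian surface with non-interacting asperities, Bush, Gibson and Thomas \cite{BGT} found
$$A\sim\sqrt{\pi/2}\;q/\sigma,\quad q\to0,\qquad\text{where }\ \sigma^2=E|\nabla h(0)|^2=\int|k|^2f(dk).$$
Persson \cite{Pe} treated the pressure as a diffusion in the magnification and arrived at $A={\rm erf}(q/(\sqrt2\sigma))$, whatever the spectrum. Both theories use uncontrolled approximations (see \cite{MG,DPM}). Simulations give $A\approx q/\sigma$ at small loads \cite{Hy,Mu}. However, Yastrebov et al.\ \cite{YAM} observed that $A\sigma/q$ decreases logarithmically with the breadth of the spectrum, which raises the question whether this ratio stays away from zero. The mathematical work on (\ref{sig}) known to us concerns regularity \cite{Si} and homogenization of small separated obstacles \cite{CM}. We know of no proof of an upper or a lower bound of order $q/\sigma$.

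Below we prove that
\begin{equation}\label{law}
c\,\frac{q}{q+\sigma}\le A\le C\,\frac{q}{q+\sigma}
\end{equation}
for all smooth isotropic $h$ and all $q>0$, with $c$ and $C$ depending only on $d$ (Theorem~2). The lower bound does not need isotropy (Theorem~1). We do not find the best constants. For a self-affine surface of index $H$, Persson's theory suggests that the contact set has dimension $d-1+H$; see also \cite{Ci} for the Weierstrass profile. This is proved in Theorem~3.

We treat (\ref{area}) as a unilateral small deviation probability. The method comes from Molchan \cite{M08}, who compares such probabilities by adding to the process an element of its reproducing kernel space that dominates a given barrier. The cost is then estimated by the Cameron--Martin formula and H\"older's inequality. Theorem~3 uses this argument in its original form, which has logarithmic accuracy. For (\ref{law}) we combine it with the observation that contact at a point is a convex event in $h$, on which the pressure is concave. Then the cost of a shift is bounded by its linear term, and no logarithms are lost.

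\section{General results}

In Sections 2 and 3 the letters $c,C$ denote positive constants that depend only on $d$, and $a\asymp b$ means $cb\le a\le Cb$. Let $P_t=e^{-t\Lambda}$ be convolution with the Poisson kernel $c_dt(t^2+|x|^2)^{-(d+1)/2}$. Put $V(x)=(1+|x|^2)^{1/4}$. Since $|V(x+y)+V(x-y)-2V(x)|\le C(|y|^2\wedge|y|^{1/2})$, one has $|P_tV-V|\le C_0t$.

Let $X$ be the Banach space of continuous functions $h=o(V)$, with norm $\sup|h|/V$. Let $Y=X\cap C^2(\R^d)$, a separable Fr\'echet space. A continuous function $v=O(V)$ is called {\it admissible} if $P_tv\le v+qt$ for all $t>0$. As usual in obstacle problems, the solution of (\ref{sig}) for $h\in X$ is defined by
$$u=u_h=\inf\{v:\ v\text{ is admissible},\ v\ge h\}.$$
The gap, the contact set and the pressure at resolution $t$ are
$$g=u-h,\qquad \cC=\{x: g(x)=0\},\qquad p_t=q+(u-P_tu)/t.$$
Finally, put
$$K=\{h\in X:\ u_h(0)\le h(0)\},\qquad F(h)={\bf 1}_K(h)\liminf_{n\to\infty}p_{1/n}(0).$$

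Parts (a)--(c) of the next statement are standard for decaying obstacles, and the bound in (c) is that of Lewy and Stampacchia \cite{LS}. We give proofs because our obstacles are unbounded.

\head{Proposition 1.} Let $h\in X$.

(a) The function $u_h$ is admissible. The map $h\mapsto u_h$ is increasing and convex, and it commutes with Euclidean motions and with addition of constants. The functional $h\mapsto u_h(0)$ is locally Lipschitz on $X$.

(b) The distribution $p=q+\Lambda u$ is a nonzero positive measure carried by $\cC$, and
\begin{equation}\label{pt}
p_t=\frac1t\int_0^tP_rp\,dr,\qquad p(B(x,t))\le Ct^dp_t(x).
\end{equation}

(c) If $h\in Y$, then $p$ has the density $p(x)=F(h(x+\cdot))$, and $0\le F(h)\le(q+\Lambda h(0))_+$.

(d) The set $K$ is closed and convex, and $F$ is concave on $K\cap Y$. For $h_1,h_2\in Y$,
\begin{equation}\label{mon}
h_1-h_1(0)\ge h_2-h_2(0)\quad\text{implies}\quad F(h_1)\le F(h_2).
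\end{equation}

\pf{Proof.} (a) The functions $qV/C_0+{\rm const}$ are admissible. Hence
\begin{equation}\label{apriori}
h\le u_h\le qV/C_0+\sup(h-qV/C_0).
\end{equation}
The class of admissible functions is convex, and is invariant under motions and addition of constants. This gives the stated properties of the map. By (\ref{apriori}), the convex functional $u_h(0)$ is locally bounded on $X$, so it is locally Lipschitz. Translations act continuously on $X$, so $u_h(x)=u_{h(x+\cdot)}(0)$ is continuous in $x$. Taking the infimum over $v$ in $P_tu\le P_tv\le v+qt$ shows that $u$ is admissible.

(b) The functions $p_t\ge0$ converge to $p$ as distributions when $t\to0$, so $p$ is a positive measure. The weight $\omega=(1+|x|^2)^{-(d+3/4)/2}$ satisfies $|\omega-P_t\omega|\le Ct\omega$ and $\int V\omega<\infty$. Therefore $\int p_t\omega$ stays bounded. The Poisson kernel is $o(\omega)$, whence $P_rp=\lim_{t\to0}P_rp_t=q-\partial_rP_ru$. Integration in $r$ gives the identity in (\ref{pt}). The inequality follows because the kernel of $P_r$ is at least $ct^{-d}$ on $B(0,t)$ for $t/2\le r\le t$. If $p=0$, then $P_tu(0)=u(0)+qt$, which is impossible since $P_tV(0)=O(\sqrt t)$ as $t\to\infty$.

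Suppose $g(x_0)>0$. Let $W_t$ be the Cauchy process, with semigroup $P_t$, and let $\tau$ be its exit time from an open ball $B$ centered at $x_0$. The function $v(x)=E_x[u(W_\tau)-q\tau]$ is continuous, equals $u$ outside $B$, and solves $q+\Lambda v=0$ in $B$ (the Dirichlet problem for a ball, see \cite{La}). Let $\tau'\ge\tau$ be the first time after $t$ at which $W$ is outside $B$. The process $u(W_t)-qt$ is a supermartingale, and its maximal modulus up to $\tau'$ is integrable because $u=O(V)$. By optional stopping,
$$P_tv(x)-qt=E_x[u(W_{\tau'})-q\tau']\le v(x)\le u(x).$$
So $v$ is admissible. If $B$ is small, then $v$ is close to $u(x_0)$ on $B$, and thus $v\ge h$. By minimality $v=u$, that is, $p=0$ in $B$.

(c) For $x\in\cC$ one has $p_t(x)\le q+(h-P_th)(x)/t$. The right side is locally bounded, uniformly in $t$, and tends to $q+\Lambda h(x)$. By (b), the measure $p$ is absolutely continuous. By (\ref{pt}) and Fatou's theorem for Poisson integrals, $p_t$ converges to its density almost everywhere.

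(d) The first claim follows from (a). On $K$ one has $p_t(0)=q+(h(0)-P_tu_h(0))/t$, which is concave in $h$. A lower limit of concave functions is concave. In (\ref{mon}) we may assume $h_1(0)=h_2(0)$ and $h_1\in K$. Then $u_{h_2}\le u_{h_1}$. Hence $h_2\in K$, and the same formula for $p_t(0)$ gives (\ref{mon}).\fin

Now let $h$ be a centered stationary Gaussian field with continuous paths. The maxima of $|h|$ over unit cubes have a common Gaussian tail (see \cite{Li}). So $h\in X$ a.s., and $u(0)$ has all moments by (\ref{apriori}). The field $u$ is stationary, and therefore
\begin{equation}\label{mean}
Ep_t(0)=q.
\end{equation}

We call $h$ {\it smooth} if its paths are $C^2$, and we assume this until the end of Section~3. By Proposition 1(c), $p(x)$ is then a stationary field with all moments. Being measurable, it is continuous in mean square, so $p_t(x)\to p(x)$ in $L^2$ by (\ref{pt}). For a stationary $L^2$ field $w$ we write $w(x)=\int e^{ikx}Z_w(dk)$ and $Ew(0)w(y)=\int e^{iky}\mu_w(dk)$, without centering. Letting $t\to0$ in the definition of $p_t$, we get
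\begin{equation}\label{spec}
p(x)=q+\int e^{ikx}|k|\,Z_u(dk),\qquad Ep(0)=q,\qquad \mu_p=q^2\delta_0+|k|^2\mu_u.
\end{equation}
There is no other solution of (\ref{sig}) that is square integrable and jointly stationary with $h$. Indeed, such a solution $(u',p')$ with gap $g'$ satisfies $\int|k|\,d\mu_{u'-u}=E(p'-p)(g'-g)\le0$. So $u'-u$ is constant in $x$ and $p'=p$, and the constant vanishes on the support of $p$.

Let $\mathcal G$ be the closed linear span of the variables $h(x)$ in $L^2$. To $\xi\in\mathcal G$ corresponds the element $\varphi_\xi(x)=E\xi h(x)$ of the reproducing kernel space. Let $\beta(y)$ be the orthogonal projection of $p(y)/q$ on $\mathcal G$. Then
$$\beta(y)=\int e^{iky}s(k)\,Z_h(dk),\qquad s\in L^2(f).$$
The function $s$ is real and even, because $F$ and the law of $h$ are invariant under $x\mapsto-x$. We shall use the notation
$$m=\frac{Ep(0)^2}{q},\qquad \rho(y)=\frac{Ep(0)p(y)}{qm},\qquad \Pi(\psi)=EF(h+\psi),\quad\psi\in Y,$$
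$$D(y)=E(\beta(y)-\beta(0))^2=2\int(1-\cos ky)\,s(k)^2f(dk).$$
Note that $m\ge q$, that $\rho$ is continuous, and that $0\le\rho\le\rho(0)=1$.

\head{Proposition 2.} Let $h$ be smooth.

(a) One has $q/m\le A\le2q/m$ and $Ep(0)^3\le6qm^2$.

(b) The function $\Pi$ is log-concave on $Y$, and for $\xi\in\mathcal G$
\begin{equation}\label{shift}
\Pi(\varphi_\xi)=E\,p(0)e^{\xi-E\xi^2/2}\le q\exp\{E\xi\beta(0)\}.
\end{equation}

(c) For all $y$,
\begin{equation}\label{overlap}
\rho(y)\le\sqrt6\,e^{-D(y)/16}.
\end{equation}

\pf{Proof.} By Borell's theorem \cite{Bo}, the law $\gamma$ of $h$ on $Y$ is log-concave: if $B,B_1,B_2$ are Borel sets, $0<\lambda<1$ and $B\supset\lambda B_1+(1-\lambda)B_2$, then $\gamma(B)\ge\gamma(B_1)^\lambda\gamma(B_2)^{1-\lambda}$.

(a) By Proposition 1(d), the function $G(a)=P\{h\in K,\,F(h)\ge a\}$ is log-concave on $[0,\infty)$. Also $G(0)=A$ and $\int G=q$. The function $Ae^{-aA/q}$ has the same value at $0$ and the same integral. So $G$ is above it up to some point and below it afterwards. This gives the classical moment bound
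$$Ep(0)^n=\int_0^\infty na^{n-1}G(a)\,da\le n!\,A\,(q/A)^n.$$
For $n=2$ we get $A\le2q/m$. The Cauchy--Schwarz inequality gives $q^2\le A\,qm$, that is, $q/A\le m$. The case $n=3$ now gives the last claim.

(b) The function $F$ is log-concave on $Y$. By Borell's theorem, so is the function $(\psi,a)\mapsto e^aP\{F(h+\psi)>e^a\}$ on $Y\times\R$. Its integral in $a$ is $\Pi(\psi)$. Marginals of log-concave functions are log-concave \cite{Pr}, so $\Pi$ is log-concave. The equality in (\ref{shift}) is the Cameron--Martin formula. It shows that the concave function $t\mapsto\log\Pi(t\varphi_\xi)$ has value $\log q$ and derivative $E\xi p(0)/q=E\xi\beta(0)$ at $t=0$. A concave function lies below its tangent, and (\ref{shift}) follows. (This is a form of the Brascamp--Lieb inequality \cite{BL}.)

(c) Take $\xi=(\beta(y)-\beta(0))/2$. Then $E\xi^2=D(y)/4$ and $E\xi\beta(0)=-E\xi\beta(y)=-D(y)/4$. By (\ref{shift}) and stationarity, both $Ep(0)e^{\xi}$ and $Ep(y)e^{-\xi}$ are at most $qe^{-D(y)/8}$. H\"older's inequality and (a) yield
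$$Ep(0)p(y)\le\big[Ep(0)e^\xi\cdot Ep(y)e^{-\xi}\cdot Ep(0)^3\cdot Ep(y)^3\big]^{1/4}\le\sqrt6\,qm\,e^{-D(y)/16}.\quad\diamond$$

\head{Theorem 1.} Let $h$ be any smooth centered stationary Gaussian field. Then for all $q>0$
$$m\le2q+C\sigma\qquad\text{and}\qquad A\ge c\,q/(q+\sigma).$$

\pf{Proof.} By Proposition 2(a) it is enough to bound $m$. Suppose first that $\rho>1/2$ everywhere. Averaging over large balls and using (\ref{spec}), we get $q^2=\mu_p\{0\}\ge qm/2$. Thus $m\le2q$.

Otherwise let $y_0$ be a point nearest to the origin with $\rho(y_0)=1/2$, and put $R=|y_0|$. Then
\begin{equation}\label{half}
qm/2=\int(1-\cos ky_0)\,\mu_p(dk)\le2\int(1\wedge R|k|)\,\mu_p(dk).
\end{equation}
On $B(0,R)$ one has $\rho\ge1/2$, so $D\le16\log(2\sqrt6)$ there by (\ref{overlap}). The mean of $1-\cos ky$ over this ball is $\asymp(1\wedge R|k|)^2$. Hence
\begin{equation}\label{sR}
\int(1\wedge R|k|)^2s(k)^2f(dk)\le C.
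\end{equation}

Since $p(0)g(0)=0$ and $p(0)g(y)\ge0$, one has
$$Ep(0)(u(0)-u(y))\le Ep(0)(h(0)-h(y)).$$
By (\ref{spec}) and the definition of $s$, this implies
$$\int(1-\cos ky)|k|\,\mu_u(dk)\le q\int(1-\cos ky)|s(k)|\,f(dk).$$
We integrate over $|y|<R$ with the weight $|y|^{-d-1}$ and use
$$\int_{|y|<R}(1-\cos ky)|y|^{-d-1}dy\asymp|k|\,(1\wedge R|k|).$$
The result is
$$\int(1\wedge R|k|)\,\mu_p(dk)\le Cq\int|k|\,(1\wedge R|k|)\,|s(k)|\,f(dk)\le Cq\sigma,$$
where the last step is the Cauchy--Schwarz inequality with (\ref{sR}). By (\ref{half}), $m\le C\sigma$.\fin

\section{Isotropic surfaces}

\head{Theorem 2.} Let $h$ be a smooth centered stationary Gaussian field on $\R^d$, $d\ge2$, whose spectral measure is rotation invariant. Then for all $q>0$
$$A\asymp\frac q{q+\sigma},\qquad Ep(0)^2\asymp q\,(q+\sigma),$$
with constants depending only on $d$.

\medskip\noindent{\it Remarks.} 1. Thus Persson's formula is correct up to a bounded factor. For $q\le\sigma$ the ratio $A\sigma/q$ stays in a fixed compact subset of $(0,\infty)$, however broad the spectrum. So the decrease seen in \cite{YAM} cannot bring this ratio to zero.

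2. Let $f$ have the density $(1+|k|)^{-d-2H}$ on $|k|\le N$, $N\ge2$, and let $q\le\sigma$. Up to factors depending on $d$ and $H$, the area is $qN^{H-1}$ for $0<H<1$ and $q(\log N)^{-1/2}$ for $H=1$.

3. The upper bound for $A$ needs some condition on $f$. Let $h=\zeta_1\cos x_1+\zeta_2\sin x_1$ with independent standard normal $\zeta_i$. Westergaard's solution \cite{We} shows that $A$ is then of order $\sqrt q$ as $q\to0$.

\pf{Proof.} In view of Theorem 1, Proposition 2(a) and $m\ge q$, we have to show that $m\ge c\sigma$.

By isotropy, $\rho$ and $D$ are radial, and $s$ has a radial version. We write $\rho(t)$ and $D(t)$ for the values at $|y|=t$. Let $\langle\cdot\rangle$ denote the mean over unit vectors $e$. Since $d\ge2$, the mean $\langle\cos ke\rangle$ is less than $1$ for $k\ne0$ and tends to $0$ at infinity. Therefore
\begin{equation}\label{sph}
\langle1-\cos ke\rangle\asymp(1\wedge|k|)^2.
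\end{equation}
Put
$$I(r)=\int_0^r\rho(t)\,dt,\qquad 0<I(r)\le r.$$

Inequality (\ref{overlap}) says that $\rho$ is small when $s$ is large. The following lemma says that $s$ is large when $\rho$ is small. Behind it lies the analogy between contact stiffness and electrical conductance (Barber \cite{Ba}), with $qs(k)$ playing the role of the stiffness at wave vector $k$.

\head{Lemma 1.} For $f$-almost all $k\ne0$,
$$s(k)\ge\frac{c}{m\,I(1/|k|)}.$$

\pf{Proof of Lemma 1.} Fix $r>0$ and a rotation invariant Borel set $S\subset\{|k|\ge1/r\}$ with $f(S)>0$. Let $\xi=Z_h(S)/f(S)$. Then
$$\varphi_\xi(x)=\frac1{f(S)}\int_S\cos kx\,f(dk),\qquad \bar s:=E\xi\beta(0)=\frac1{f(S)}\int_Ss\,df.$$
We shall prove that $\bar s\ge c/(mI(r))$.

Let $\eta(x)=\cos(lx+\theta)$, where $l$ is uniform in $B(0,1/r)$, $\theta$ is uniform in $[0,2\pi]$, and $h,l,\theta$ are independent. For $\delta>0$ denote by $\tilde u,\tilde p,\tilde g$ the solution, pressure and gap for the surface $h+\delta\eta$. Put $w=\tilde u-u$. All these fields are jointly stationary. By Proposition~1, $|w|\le\delta$ and $\tilde p$ has all moments. So (\ref{spec}) holds for $\tilde p,\tilde u$ as well. A field written without an argument is evaluated at $0$.

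\medskip{\it Step 1: domination by a kernel element.} We regard $\eta$ as fixed. Its even part is $\eta_0(x)=\cos\theta\cos lx$. The function $\Pi$ is log-concave and invariant under $x\mapsto-x$, so $\Pi(\delta\eta)\le\Pi(\delta\eta_0)$. By (\ref{sph}),
$$\eta_0(x)-\eta_0(0)\ge-2(1\wedge|x|/r)^2\ge C_1(\varphi_\xi(x)-\varphi_\xi(0)),$$
with $C_1$ depending only on $d$. Now (\ref{mon}) and (\ref{shift}) give
\begin{equation}\label{dom}
\Pi(\delta\eta)\le\Pi(C_1\delta\varphi_\xi)\le qe^{C_1\delta\bar s}.
\end{equation}

{\it Step 2: an upper bound for the energy of $w$.} One has $E\tilde p=Ep=q$, $1+\eta\ge0$ and $E\eta=0$. Conditioning on $\eta$ and using (\ref{dom}), we get
$$E(\tilde p-p)\eta=E(\tilde p-p)(1+\eta)\le q(e^{C_1\delta\bar s}-1).$$
By (\ref{spec}), $E(\tilde p-p)w=\int|k|\,d\mu_w$. Moreover, $w=\delta\eta+\tilde g-g$ and $pg=\tilde p\tilde g=0$. Hence, as $\delta\to0$,
\begin{equation}\label{energy}
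\int|k|\,d\mu_w+Ep\tilde g+E\tilde pg=\delta\,E(\tilde p-p)\eta\le C_1q\bar s\,\delta^2+O(\delta^3).
\end{equation}
The three terms on the left are nonnegative.

\medskip{\it Step 3: a lower bound for the energy of $w$.} Consider the stationary field $\nu=p\eta$. Since $|\eta|\le1$ and $E\eta^2=1/2$, it follows from (\ref{energy}) that
\begin{equation}\label{test}
E\nu w=\delta\,Ep\eta^2+Ep\eta\tilde g=\delta q/2+O(\delta^2).
\end{equation}
The measure $\mu_\nu$ is one half of the convolution of $\mu_p$ with the uniform law on $B(0,1/r)$. It has no atom at $0$. The function $|k|^{-1}$ is locally integrable for $d\ge2$, so
$$\int|k|^{-1}d\mu_\nu\le C\int(r\wedge|k|^{-1})\,d\mu_p.$$
On the other hand, $\rho$ is nonnegative and radial, so
$$qm\,I(r)\ge qm\int_0^r\Big(1-\frac tr\Big)\rho(t)\,dt=\int\Big\langle\frac{1-\cos(r\,ke)}{r\,(ke)^2}\Big\rangle\mu_p(dk).$$
The fraction is nonnegative. It is at least $r/3$ when $r|ke|\le1$, and such directions $e$ make up a part at least $c(1\wedge(r|k|)^{-1})$ of the sphere. Thus
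\begin{equation}\label{dual}
\int|k|^{-1}d\mu_\nu\le Cqm\,I(r).
\end{equation}

The Cauchy--Schwarz inequality in the spectral representation gives
$$(E\nu w)^2\le\int|k|^{-1}d\mu_\nu\cdot\int|k|\,d\mu_w.$$
We substitute (\ref{energy})--(\ref{dual}), divide by $\delta^2$ and let $\delta\to0$. This yields $q^2/4\le Cq^2mI(r)\bar s$, as claimed.

Since $s$ is radial and $S$ is arbitrary, $s\ge c/(mI(r))$ holds $f$-almost everywhere on $\{|k|\ge1/r\}$. It remains to let $r$ decrease to $1/|k|$ along the rationals.\fin

We return to Theorem 2. For $t>0$ put
$$J(t)=\int_{0<|k|<1/t}\frac{|k|^2f(dk)}{I(1/|k|)^2},\qquad
\Theta(t)=\int_0^t2rJ(r)\,dr=\int_{k\ne0}\frac{(1\wedge t|k|)^2}{I(1/|k|)^2}\,f(dk).$$
By (\ref{sph}) and Lemma 1, $D(t)\ge c\,\Theta(t)/m^2$. In particular, $\Theta$ is finite. By (\ref{overlap}),
$$\rho(t)\le\sqrt6\,\exp(-c\,\Theta(t)/m^2).$$
Now we use the identity $I(r)^2=\int_0^r2I(t)\rho(t)\,dt$ with $r=1/|k|$, Fubini's theorem and $I(t)\le t$:
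\begin{align*}
\sigma^2=\int|k|^2f(dk)&=\int_0^\infty2I(t)\rho(t)J(t)\,dt\\
&\le\sqrt6\int_0^\infty\Theta'(t)\,e^{-c\,\Theta(t)/m^2}dt\le Cm^2.
\end{align*}
Hence $m\ge c\sigma$.\fin

\section{Surfaces of the fractional Brownian type}

In this section $h$ is a continuous centered stationary Gaussian field on $\R^d$, $d\ge2$, not necessarily isotropic. We suppose that on some set $\{|k|\ge k_0\}$ the measure $f$ has a density lying between two positive multiples of $|k|^{-d-2H}$, where $0<H<1$. Then $\sigma=\infty$, and $p$ is understood as a measure. Constants may now depend on $f$, on $q$ and on the auxiliary exponents.

\head{Theorem 3.} For every $q>0$,
\begin{equation}\label{expo}
\lim_{\varepsilon\to0}\frac{\log P\{g(0)\le\varepsilon^H\}}{\log\varepsilon}=1-H,
\end{equation}
and the contact set $\cC$ has Hausdorff dimension $d-1+H$ a.s.

\medskip\noindent{\it Remark.} In the physical case the dimension is $1+H$. For every $d$, the exponent (\ref{expo}) coincides with the one found in \cite{M99} for the maximum of fractional Brownian motion on an interval.

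\pf{Proof.} {\it Lower bounds.} As in \cite[Proposition 2]{M08}, these come from H\"older continuity and Frostman's lemma. Fix $0<\alpha<H$. One has $E(h(x)-h(y))^2\le C|x-y|^{2H}$. So the $\alpha$-H\"older norms of $h$ on the balls $B(z,d)$, $z\in\mathbb Z^d$, have a common Gaussian tail, and they are a.s.\ $O(\sqrt{\log|z|})$. Therefore the map $x\mapsto h(x+\cdot)\in X$ is locally $\alpha$-H\"older. By Proposition 1(a), the same is true of $u$ and $g$.

Since also $u=O(V)$, we get $p_t(x)=O(t^{\alpha-1})$ locally uniformly in $x$. By (\ref{pt}),
\begin{equation}\label{frost}
p(B(x,t))\le Lt^{d-1+\alpha},\qquad t\le1,
\end{equation}
for $x$ in a bounded set, with a finite random $L$. The measure $p$ is nonzero and is carried by $\cC$. Thus $\dim\cC\ge d-1+\alpha$.

Take a cube $Q$ such that $p(Q)>0$ with positive probability. On this event, by (\ref{frost}), a maximal $2t$-separated subset of $\cC\cap Q$ has at least $L_1t^{-(d-1+\alpha)}$ points for small $t$. The balls of radius $t$ around them are disjoint, and $g\le L_2t^\alpha$ on these balls. Here $L_1,L_2$ are positive, finite and random. So the part of $\{g\le\delta\}$ within distance $1$ of $Q$ has volume at least a positive random multiple of $\delta^{(1-\alpha)/\alpha}$. By stationarity and Fatou's lemma,
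$$P\{g(0)\le\delta\}\ge c\,\delta^{(1-\alpha)/\alpha}$$
for small $\delta$. Letting $\alpha\uparrow H$, we obtain $P\{g(0)\le\varepsilon^H\}\ge\varepsilon^{1-H+o(1)}$ and $\dim\cC\ge d-1+H$.

\medskip{\it Upper bound for the probability.} Put $\delta=\varepsilon^H$ and
$$\Phi(x)=6\delta\,(1+|x|^2/\varepsilon^2)^{-(d-1)/2}=c'_d\,\delta\,\varepsilon^{d-1}\int e^{ikx}e^{-\varepsilon|k|}|k|^{-1}dk.$$
This is the trace of a Newtonian kernel of $\R^{d+1}$, so
$$P_t\Phi(x)=6\delta\big((1+t/\varepsilon)^2+|x|^2/\varepsilon^2\big)^{-(d-1)/2}.$$
In particular, $P_t\Phi\le\Phi$ and $P_\varepsilon\Phi(0)\le3\delta$.

Let $\varphi$ be given by the same Fourier integral restricted to $|k|\ge k_0$. For small $\varepsilon$ one has $|\varphi-\Phi|\le C\delta\varepsilon^{d-1}\le\delta/2$. The function $\varphi$ belongs to the reproducing kernel space of $h$, and its norm there satisfies
$$\|\varphi\|^2\le C\delta^2\varepsilon^{2d-2}\int e^{-2\varepsilon|k|}|k|^{d+2H-2}dk\le C.$$

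Suppose that $g(0)\le\delta$, and let $\tilde u=u_{h+\varphi}$. Then
$$\tilde u(0)\ge h(0)+\varphi(0)\ge u(0)+9\delta/2.$$
The function $u+\Phi+\delta/2$ is admissible and majorizes $h+\varphi$. So it majorizes $\tilde u$, and
$$P_\varepsilon\tilde u(0)\le u(0)+q\varepsilon+7\delta/2.$$
Consequently $h+\varphi$ belongs to the set $\mathcal B$ of surfaces for which $p_\varepsilon(0)\ge\delta/\varepsilon$.

By (\ref{mean}) and Markov's inequality, $P\{h\in\mathcal B\}\le q\varepsilon^{1-H}$. The Cameron--Martin formula and H\"older's inequality, used as in \cite[Theorem 1]{M08}, give for $0<a<1$
$$P\{g(0)\le\varepsilon^H\}\le P\{h+\varphi\in\mathcal B\}\le(q\varepsilon^{1-H})^{1-a}\exp\big(\|\varphi\|^2(a^{-1}-1)/2\big).$$
As $a$ is arbitrary, (\ref{expo}) follows.

\medskip{\it Upper bound for the dimension.} Fix a cube $Q$ and $0<\alpha<H$. For $t=2^{-n}$ let $N_t$ be the number of points $x\in t\mathbb Z^d$ within distance $1$ of $Q$ at which $g(x)\le t^\alpha$. By (\ref{expo}),
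$$EN_t\le t^{-d+\alpha(1-H)/H+o(1)}.$$
By Markov's inequality and the Borel--Cantelli lemma, the same bound holds for $N_t$ a.s. The gap $g$ is locally H\"older with an exponent greater than $\alpha$. So for small $t$ the vertices of every lattice cube that meets $\cC\cap Q$ are counted in $N_t$. Hence $\dim(\cC\cap Q)\le d-\alpha(1-H)/H$. Letting $\alpha\uparrow H$, we get $\dim\cC\le d-1+H$.\fin

\end{document}
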